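\documentclass[11pt]{amsart}

\usepackage{enumerate,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Cyl}{\mathsf{C}}
\newcommand{\onto}{\overset{{}_{\textnormal{\tiny{onto}}}}{\longrightarrow}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}

\def\le{\leqslant}
\def\ge{\geqslant}

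\begin{document}

\title[Energy-minimal diffeomorphisms via duality]{Energy-minimal diffeomorphisms between doubly connected domains via duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the following theorem of Iwaniec, Koh, Kovalev and Onninen.

\smallskip
{\it If two bounded doubly connected planar domains satisfy $\Mod\Omega\le\Mod\Omega^*$, then the least Dirichlet energy of a homeomorphism of $\Omega$ onto $\Omega^*$ is attained by a diffeomorphism, and any two minimizers differ by a conformal automorphism of $\Omega$.}

\smallskip
The Hahn--Banach theorem supplies a sharp lower bound for the energy which remains valid for noninjective mappings. As a result, the limit of a minimizing sequence is harmonic by Weyl's lemma, and uniqueness is the case of equality in the bound. No regularity of the boundaries is assumed.
\end{abstract}

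\maketitle
\tableofcontents

\section{Introduction}\label{intsec}

Let $\Omega$ and $\Omega^*$ be bounded doubly connected domains in $\C$. Such a domain is conformally equivalent to an annulus $\{r<\abs{z}<R\}$, and its \emph{modulus} is $\log(R/r)\in(0,\infty]$. The \emph{Dirichlet energy} of a mapping $f\in W^{1,2}(\Omega,\C)$ is
\begin{equation}\label{energy}
\E[f]=\int_\Omega\abs{Df}^2=\int_\Omega\left(2J_f+4\abs{f_{\bar z}}^2\right),
\end{equation}
where $\abs{Df}$ is the Hilbert--Schmidt norm and $J_f$ is the Jacobian. We want to minimize it among homeomorphisms $f\colon\Omega\onto\Omega^*$, always taken to be sense-preserving, with no boundary values prescribed. If the moduli agree, conformal mappings solve the problem. If they differ, a minimizing sequence may lose injectivity in the limit, as it does for circular annuli when the target is too thin~\cite{AIM}. Iwaniec, Koh, Kovalev and Onninen~\cite[Theorem~1.1]{IKKO} proved that a minimizer exists whenever the target has the larger modulus.

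\begin{theorem}\label{main}
If $\Mod\Omega\le\Mod\Omega^*$, then some harmonic diffeomorphism $h\colon\Omega\onto\Omega^*$ has the least energy among all homeomorphisms of $\Omega$ onto $\Omega^*$ of class $W^{1,2}$. Every other minimizer is the composition of $h$ with a conformal automorphism of $\Omega$.
\end{theorem}

Our purpose is to give a simpler proof. It also yields the refined version of the theorem in~\cite[Theorem~2.3]{IKKO}; see Corollary~\ref{deform}.

The obstacle is that $f+\varphi$ need not be a homeomorphism when $f$ is one, so Laplace's equation is not available for the limit of a minimizing sequence. The authors of~\cite{IKKO} introduce a class of \emph{deformations} and prove that it is weakly closed. They obtain harmonicity on the preimage of $\Omega^*$ from the topology of monotone mappings and the Rad\'o--Kneser--Choquet theorem. They then show that this preimage is all of $\Omega$, using the Hopf differential, inequalities of Reich--Walczak type, and the monotonicity of the least energy as a function of $\Mod\Omega$. Kalaj~\cite{Ka} carried this scheme over to Riemannian targets. Iwaniec and Onninen~\cite{IOh} characterized minimizers by their Hopf differentials and described how injectivity fails; their treatment also rests on deformations and partial harmonicity. None of these tools is used below.

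Several ideas in our proof come from elsewhere. The lower bound of \S\ref{lowsec} is an estimate by \emph{free Lagrangians}, the method developed for circular annuli in~\cite{AIM,IOm} and applied to noninjective mappings of such annuli in~\cite{Kaj}. The graphs of \S\ref{areasec} are suggested by the known fact that the minimizers lift to minimal surfaces of helicoidal type; see Kalaj and Lamel~\cite{KL} and, for a related problem, Hauswirth and Rodiac~\cite{HR}. The duality between the integrands $\sqrt{1+\abs{\xi}^2}$ and $\sqrt{1-\abs{\xi}^2}$ is classical~\cite{Ca}, \cite[Chapter~V]{ET}, and so is the construction of calibrations by the Hahn--Banach theorem~\cite{Fe}. The comparison of area with energy in conformal parameters, and the length--area argument of Lemma~\ref{length}, belong to the theory of Plateau's problem~\cite{Co}; the latter appears in the present context in~\cite{Ka}. What we believe to be new is the duality formula~\eqref{duality} for arbitrary targets, and its use to produce the minimizer.

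The proof runs as follows. Every $1$-Lipschitz function that is constant on each component of $\C\setminus\Omega^*$ gives a lower bound for the energy, valid for all mappings of degree one (\S\ref{lowsec}). One of these bounds is approached by diffeomorphisms (\S\ref{areasec}). The function comes from the Hahn--Banach theorem, applied to the area of multivalued graphs over $\Omega^*$, and the diffeomorphisms are conformal parametrizations of graphs of nearly least area. We never need a graph of least area, and so we need no regularity theory. Since the bound also holds for $f+\varphi$, the diffeomorphisms converge to a harmonic mapping, which is easily seen to be a diffeomorphism (\S\ref{exisec}). The case of equality gives uniqueness (\S\ref{unisec}).

\section{Statements}\label{stasec}

We write $K_0$ for the bounded component of $\C\setminus\Omega^*$ and $K_1$ for the unbounded one. The set $K_0$ may be a point. Since the energy is conformally invariant, a domain $\Omega$ of finite modulus $\tau$ can be replaced by the cylinder
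\[
\Cyl(\tau)=(0,\tau)\times\T,\qquad \T=\R/2\pi\mathbb Z,
\]
with the coordinate $z=s+it$.

\begin{definition}\label{admdef}
A continuous mapping $f\colon\Cyl(\tau)\to\C$ of class $W^{1,2}$ is \emph{admissible}, written $f\in\F(\tau)$, if
\begin{enumerate}[(i)]
\item $\dist(f(z),K_0)\to0$ as $s\to0$ and $\dist(f(z),K_1)\to0$ as $s\to\tau$, uniformly in $t$;
\item $f$ has topological degree $1$ at every point of $\Omega^*$.
\end{enumerate}
\end{definition}

By (i), compact subsets of $\Omega^*$ have compact preimages, so the degree is defined. A homeomorphism $\Cyl(\tau)\onto\Omega^*$ of finite energy is admissible, possibly after composition with the conformal automorphism $z\mapsto\tau-z$ that interchanges the ends. Admissible mappings need not take their values in $\overline{\Omega^*}$, and
\begin{equation}\label{perturb}
f+\varphi\in\F(\tau)\qquad\text{whenever } f\in\F(\tau),\ \varphi\in C_c^\infty(\Cyl(\tau),\C).
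\end{equation}

\begin{definition}\label{potdef}
A \emph{potential} is a $1$-Lipschitz function $v\colon\C\to\R$ which vanishes on $K_0$ and equals a constant $a=a(v)$ on $K_1$. We put $L_v=\sqrt{1-\abs{\nabla v}^2}$ at those points of $\Omega^*$ where $v$ is differentiable, $L_v=0$ at all other points of $\C$, and
\[
\M_\tau[v]=2\int_{\Omega^*}L_v+\frac{2\pi a^2}{\tau}.
\]
\end{definition}

Theorem~\ref{main} will be deduced from the following statement.

\begin{theorem}\label{refined}
Let $0<\tau<\Mod\Omega^*$. There is an admissible harmonic diffeomorphism $h\colon\Cyl(\tau)\onto\Omega^*$ such that
\begin{equation}\label{duality}
\E[h]=\min_{f\in\F(\tau)}\E[f]=\max_{v}\M_\tau[v],
\end{equation}
the maximum being taken over all potentials. The only minimizers in $\F(\tau)$ are the mappings $h(s,t+t_0)$ with $t_0\in\T$.
\end{theorem}

Besides basic functional analysis and the standard theory of Sobolev and holomorphic functions, we use two classical facts.

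\smallskip
\emph{Uniformization.} For any smooth Riemannian metric on $\Omega^*$ there are an open interval $I\subset\R$, possibly unbounded, and a smooth sense-preserving diffeomorphism $I\times\T\onto\Omega^*$ that is conformal with respect to this metric. This is the existence of isothermal coordinates~\cite{Ch} combined with the classification of doubly connected Riemann surfaces~\cite[\S IV.6]{FK}.

\smallskip
\emph{The degree formula.} Let $f\in W^{1,2}(\Omega,\C)$ be continuous. Suppose that compact subsets of $\Omega^*$ have compact preimages and that $f$ has degree $1$ on $\Omega^*$. Then
\begin{equation}\label{degree}
\int_\Omega\psi(f)\,J_f=\int_{\Omega^*}\psi
\end{equation}
for every bounded Borel function $\psi$ that vanishes outside $\Omega^*$. Indeed, for smooth $f$ and $\psi\in C_c(\Omega^*)$ this is the integral formula for the degree~\cite{FG}. Mollifying $f$ near the compact set $f^{-1}(\supp\psi)$ removes the smoothness assumption. Finally, both sides of~\eqref{degree} are integrals of $\psi$ against finite measures on $\Omega^*$, and such measures are determined by $C_c(\Omega^*)$.

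\section{A lower bound for the energy}\label{lowsec}

\begin{lemma}\label{lower}
Let $0<\tau<\infty$, let $f\in\F(\tau)$, and let $v$ be a potential. Put $V=v\circ f$ and $L=L_v\circ f$. Then
\begin{equation}\label{deficit}
\begin{split}
\E[f]-\M_\tau[v]={}&\int_{\Cyl(\tau)}\Big(V_s-\frac a\tau\Big)^2+\int_{\Cyl(\tau)}\abs{f_t-iLf_s}^2\\
&+\int_{\Cyl(\tau)}\Big((1-L^2)\abs{f_s}^2-V_s^2\Big),
\end{split}
\end{equation}
and all three integrands are nonnegative a.e. In particular, $\E[f]\ge\M_\tau[v]$.
\end{lemma}

\begin{proof}
Both $f$ and $V$ are absolutely continuous on almost every segment $t=\mathrm{const}$. Consider a point $z$ at which $f_s$ and $V_s$ exist. If $f(z)\in\Omega^*$ and $v$ is differentiable at $f(z)$, then $V_s=\nabla v(f)\cdot f_s$ and $\abs{\nabla v(f)}^2=1-L^2$. Otherwise $L=0$, and $\abs{V_s}\le\abs{f_s}$ by the Lipschitz condition. In both cases $V_s^2\le(1-L^2)\abs{f_s}^2$.

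Since $J_f=\im(\overline{f_s}f_t)$, we have
\[
\abs{f_s}^2+\abs{f_t}^2=2LJ_f+\abs{f_t-iLf_s}^2+(1-L^2)\abs{f_s}^2 .
\]
We integrate this identity. By~\eqref{degree}, $\int LJ_f=\int_{\Omega^*}L_v$. Moreover, $V$ tends to $0$ and to $a$ at the two ends of the cylinder. Hence $\int V_s=2\pi a$, and so $\int V_s^2=2\pi a^2/\tau+\int(V_s-a/\tau)^2$. This gives~\eqref{deficit}.
\end{proof}

\section{Graphs of nearly least area}\label{areasec}

In this section we show that the bound of Lemma~\ref{lower} is sharp.

\begin{proposition}\label{nogap}
If $0<\tau<\Mod\Omega^*$, then there are a potential $v$ with $a(v)>0$ and smooth admissible diffeomorphisms $f_n\colon\Cyl(\tau)\onto\Omega^*$ such that $\E[f_n]\to\M_\tau[v]$.
\end{proposition}

Fix a smooth positively oriented Jordan curve $\gamma\subset\Omega^*$ surrounding $K_0$. Let $\Z$ be the space of smooth closed real $1$-forms $\omega$ on $\Omega^*$ with $\int_{\Omega^*}\abs{\omega}<\infty$, and put $\per\omega=\frac1{2\pi}\oint_\gamma\omega$. For $p\notin\Omega^*$ the form $\theta_p=d\arg(w-p)$ belongs to $\Z$, because $\abs{\theta_p}=1/\abs{w-p}$. We have $\per\theta_p=1$ for $p\in K_0$ and $\per\theta_p=0$ for $p\in K_1$. Define
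\[
A(\mu)=\inf\left\{\int_{\Omega^*}\sqrt{1+\abs{\omega}^2}\;\colon\ \omega\in\Z,\ \per\omega=\mu\right\},\qquad\mu\in\R.
\]
The integral is the area of one sheet of the graph of a multivalued primitive of $\omega$.

It helps to view $A(\mu)$ as a distance. Let $X$ be the space of pairs $(\rho,\omega)$, consisting of an integrable function and an integrable $1$-form on $\Omega^*$, with the norm $\int_{\Omega^*}\sqrt{\rho^2+\abs{\omega}^2}$. Fix $p_0\in K_0$ and write $\theta=\theta_{p_0}$. Then
\begin{equation}\label{distance}
A(\mu)=\dist_X\big((1,\mu\theta),N\big),\qquad N=\{(0,\eta)\colon\eta\in\Z,\ \per\eta=0\}.
\end{equation}
In particular $A$ is Lipschitz. It is also even, and $A(0)=\abs{\Omega^*}$.

The first lemma turns graphs into diffeomorphisms.

\begin{lemma}\label{graph}
Let $\omega\in\Z$ and $\per\omega=\mu\ne0$. Then for some $T\in(0,\infty)$ there is a smooth admissible diffeomorphism $g\colon\Cyl(T)\onto\Omega^*$ with
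\[
\E[g]+2\pi\mu^2T\le2\int_{\Omega^*}\sqrt{1+\abs{\omega}^2}.
\]
\end{lemma}

\begin{proof}
Let $g\colon I\times\T\onto\Omega^*$ be conformal for the metric $\abs{dw}^2+\omega^2$, whose area density is $\sqrt{1+\abs{\omega}^2}$. The energy of a conformal mapping is twice the area of its image, which here means that
\[
\int_{I\times\T}\left(\abs{Dg}^2+\abs{g^*\omega}^2\right)=2\int_{\Omega^*}\sqrt{1+\abs{\omega}^2}<\infty.
\]
The integral of $g^*\omega$ over each circle $s=\mathrm{const}$ is $\pm2\pi\mu$. By the Cauchy--Schwarz inequality, $\int\abs{g^*\omega}^2\ge2\pi\mu^2\abs{I}$. Thus $T=\abs{I}$ is finite. It remains to translate $I$ and, if necessary, to interchange the ends.
\end{proof}

The second lemma turns the least area into a potential.

\begin{lemma}\label{dual}
For every $\lambda\in\R$ there is a potential $v$ such that
\begin{equation}\label{support}
A(\mu)\ge\int_{\Omega^*}L_v+2\pi a\mu\quad\text{for all }\mu\in\R,\text{ with equality for }\mu=\lambda.
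\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{distance} and the Hahn--Banach theorem, some linear functional on $X$ of norm at most $1$ vanishes on $N$ and takes the value $A(\lambda)$ at $(1,\lambda\theta)$. Since the dual of $L^1$ is $L^\infty$, this functional can be written as
\[
(\rho,\omega)\mapsto\int_{\Omega^*}\ell\rho+\int_{\Omega^*}\alpha\wedge\omega,\qquad \ell^2+\abs{\alpha}^2\le1\ \text{ a.e.},
\]
with a measurable function $\ell$ and a measurable $1$-form $\alpha$. Putting $a=\frac1{2\pi}\int_{\Omega^*}\alpha\wedge\theta$, we obtain
\begin{equation}\label{periods}
\int_{\Omega^*}\alpha\wedge\omega=2\pi a\per\omega\quad(\omega\in\Z),\qquad A(\lambda)=\int_{\Omega^*}\ell+2\pi a\lambda.
\end{equation}

Extend $\alpha$ by zero to $\C$. Taking $\omega=d\psi$ with $\psi\in C_c^\infty(\C)$ shows that $\alpha$ is closed in $\C$ in the sense of distributions. Hence $\alpha=dv$ for a $1$-Lipschitz function $v$ on $\C$. This function is constant near $\infty$, and we normalize it to equal $a$ there. For $p\notin\Omega^*$, integration in polar coordinates centered at $p$ gives
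\[
2\pi a\per\theta_p=\int_\C dv\wedge\theta_p=2\pi\big(a-v(p)\big).
\]
Therefore $v=0$ on $K_0$ and $v=a$ on $K_1$; that is, $v$ is a potential.

As $L_v^2+\abs{dv}^2=1$ a.e. in $\Omega^*$, the Cauchy--Schwarz inequality gives
\[
\int_{\Omega^*}\sqrt{1+\abs{\omega}^2}\ge\int_{\Omega^*}L_v+\int_{\Omega^*}dv\wedge\omega=\int_{\Omega^*}L_v+2\pi a\per\omega
\]
for all $\omega\in\Z$. This is the inequality in~\eqref{support}. Equality for $\mu=\lambda$ follows from~\eqref{periods}, because $\ell\le L_v$ a.e.
\end{proof}

The third lemma selects $\lambda$. It is the only place where the hypothesis $\tau<\Mod\Omega^*$ is used.

\begin{lemma}\label{choice}
If $0<\tau<\Mod\Omega^*$, then $A(\mu)-\pi\tau\mu^2$ attains its maximum over $\R$ at some $\lambda>0$.
\end{lemma}

\begin{proof}
Since $A$ is even and Lipschitz, the maximum is attained at some $\lambda\ge0$. We must exclude $\lambda=0$. Choose $T$ with $\tau<T<\Mod\Omega^*$. Restricting a conformal parametrization of $\Omega^*$ to a relatively compact subcylinder, we get a conformal embedding $\Phi\colon\Cyl(T)\to\Omega^*$ with $\abs{\Phi'}\ge\kappa>0$ which takes the circles $s=\mathrm{const}$ to curves homotopic to $\gamma$.

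Let $\omega\in\Z$ with $\per\omega=\mu$, and let $q$ be the coefficient of $dt$ in $\Phi^*\omega$. Then $\abs{q}\le\abs{\Phi'}\,\abs{\omega}\circ\Phi$, and the mean value of $q$ over $\Cyl(T)$ is $\mu$. The function
\[
G(r,q)=r^2\Big(\sqrt{1+q^2/r^2}-1\Big)=\frac{q^2}{1+\sqrt{1+q^2/r^2}}
\]
is nondecreasing in $r>0$ and convex in $q$. By a change of variables and Jensen's inequality,
\[
\int_{\Omega^*}\Big(\sqrt{1+\abs{\omega}^2}-1\Big)\ge\int_{\Cyl(T)}G(\abs{\Phi'},q)\ge\int_{\Cyl(T)}G(\kappa,q)\ge2\pi T\,G(\kappa,\mu).
\]
Hence $A(\mu)-A(0)\ge\pi T\mu^2+O(\mu^4)$ as $\mu\to0$. This exceeds $\pi\tau\mu^2$ for small $\mu\ne0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{nogap}]
Take $\lambda>0$ from Lemma~\ref{choice} and the corresponding $v$ from Lemma~\ref{dual}. By~\eqref{support}, the quadratic polynomial $\int L_v+2\pi a\mu-\pi\tau\mu^2$ lies below $A(\mu)-\pi\tau\mu^2$ and agrees with it at the maximum point $\lambda$. So the polynomial is also maximal at $\lambda$, which means that
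\[
a=\lambda\tau>0.
\]
Apply Lemma~\ref{graph} to a minimizing sequence of forms for $A(\lambda)$. We obtain admissible diffeomorphisms $g_n\colon\Cyl(\tau_n)\onto\Omega^*$ with
\begin{equation}\label{upper}
\E[g_n]+2\pi\lambda^2\tau_n\le2A(\lambda)+o(1)=2\int_{\Omega^*}L_v+4\pi a\lambda+o(1).
\end{equation}
On the other hand, $\E[g_n]\ge2\int L_v+2\pi a^2/\tau_n$ by Lemma~\ref{lower}. Together these inequalities give
\[
\frac{\lambda^2(\tau-\tau_n)^2}{\tau_n}=\frac{a^2}{\tau_n}+\lambda^2\tau_n-2a\lambda\le o(1).
\]
Thus $\tau_n\to\tau$, and~\eqref{upper} becomes $\E[g_n]\le\M_\tau[v]+o(1)$. The diffeomorphisms $f_n(s,t)=g_n(s\tau_n/\tau,t)$ belong to $\F(\tau)$, and
\[
\M_\tau[v]\le\E[f_n]\le\max\Big(\frac{\tau_n}{\tau},\frac{\tau}{\tau_n}\Big)\,\E[g_n]\le\M_\tau[v]+o(1).\qedhere
\]
\end{proof}

\section{Existence: Theorem~\ref{refined}}\label{exisec}

For this section and the proof of uniqueness, fix $\tau$, $v$ and $f_n$ as in Proposition~\ref{nogap}. Write $\Cyl=\Cyl(\tau)$, $m=\M_\tau[v]$ and $\lambda=a/\tau>0$.

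\begin{lemma}\label{length}
For every compact set $\Gamma\subset\Omega^*$ there is a compact set $Q\subset\Cyl$ that contains $f_n^{-1}(\Gamma)$ for all $n$.
\end{lemma}

\begin{proof}
Enlarging $\Gamma$, we may assume that it is connected and contains $\gamma$. Put $d=\dist(\Gamma,\partial\Omega^*)$ and $r_0=\min(\tau,1)$. Suppose that $(s_0,t_0)\in f_n^{-1}(\Gamma)$ and $s_0<r_0$. For $s_0<r<r_0$, let $S_r\subset\Cyl$ be the semicircle of radius $r$ centered at $(0,t_0)$. The connected set $f_n^{-1}(\Gamma)$ has a point in the half-disk bounded by $S_r$. It also contains a noncontractible loop, and therefore it meets $S_r$. So the curve $f_n(S_r)$ meets $\Gamma$ and approaches $\partial\Omega^*$, which gives
\[
d^2\le\Big(\int_{S_r}\abs{Df_n}\Big)^2\le\pi r\int_{S_r}\abs{Df_n}^2.
\]
Dividing by $r$ and integrating, we find $d^2\log(r_0/s_0)\le\pi\E[f_n]$. The energies are bounded, so $s_0$ is bounded away from $0$ independently of $n$. The same argument applies at the other end of $\Cyl$.
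\end{proof}

\begin{proof}[Proof of Theorem~\ref{refined}: existence]
The sequence $f_n$ is bounded in $W^{1,2}(\Cyl)$. After passing to a subsequence, it converges to a mapping $h$ weakly in $W^{1,2}(\Cyl)$, strongly in $L^2(\Cyl)$, and almost everywhere. By lower semicontinuity, $\E[h]\le m$.

\smallskip
\emph{Step 1: $h$ is harmonic and $f_n\to h$ in $W^{1,2}_{\rm loc}(\Cyl)$.}
Let $\langle\cdot,\cdot\rangle$ be the real symmetric bilinear form of $\E$, and let $\varphi\in C_c^\infty(\Cyl,\C)$. By~\eqref{perturb} and Lemma~\ref{lower}, $\E[f_n+x\varphi]\ge m$ for all $x\in\R$. Therefore
\begin{equation}\label{almost}
\langle f_n,\varphi\rangle^2\le(\E[f_n]-m)\,\E[\varphi].
\end{equation}
In the limit $\langle h,\varphi\rangle=0$, so $h$ is smooth and harmonic by Weyl's lemma. Now let $0\le\chi\in C_c^\infty(\Cyl)$. The test functions $\varphi_n=\chi(f_n-h)$ have bounded energy, so~\eqref{almost} yields
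\[
\int\chi\,\abs{Df_n-Dh}^2+O\big(\norm{f_n-h}_{L^2}\big)=\langle f_n-h,\varphi_n\rangle=\langle f_n,\varphi_n\rangle\to0.
\]
This proves the convergence. In particular, $J_h\ge0$.

\smallskip
\emph{Step 2: $h(\Cyl)\subset\Omega^*$ and $h_s\ne0$.}
By~\eqref{deficit}, the $s$-derivative of $v\circ f_n-\lambda s$ tends to $0$ in $L^2(\Cyl)$. These functions vanish at $s=0$, so they tend to $0$ in $L^2(\Cyl)$ as well. Hence
\begin{equation}\label{height}
v\big(h(s,t)\big)=\lambda s\qquad\text{in }\Cyl.
\end{equation}
As $0<\lambda s<a$, the mapping $h$ omits $K_0$ and $K_1$. As $v$ is $1$-Lipschitz, $\abs{h_s}\ge\lambda$.

\smallskip
\emph{Step 3: $h\colon\Cyl\to\Omega^*$ is proper, and}
\begin{equation}\label{once}
\int_\Cyl\psi(h)\,J_h=\int_{\Omega^*}\psi\qquad\text{for all }\psi\in C_c(\Omega^*).
\end{equation}
Let $U\Subset\Omega^*$ be open, and take $Q$ from Lemma~\ref{length} with $\Gamma=\overline U$. Almost every $z\in h^{-1}(U)$ satisfies $f_n(z)\in U$ for large $n$, and hence lies in $Q$. Since $h^{-1}(U)$ is open and $Q$ is closed, $h^{-1}(U)\subset Q$. So $h$ is proper. If $\supp\psi\subset U$, then $\psi(f_n)$ and $\psi(h)$ vanish outside $Q$. By Step~1 we can pass to the limit in the identity $\int_Q\psi(f_n)J_{f_n}=\int_{\Omega^*}\psi$, and~\eqref{once} follows.

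\smallskip
\emph{Step 4: $h$ is a diffeomorphism onto $\Omega^*$.}
We know that $\abs{h_{\bar z}}\le\abs{h_z}$ and $h_z+h_{\bar z}=h_s\ne0$. Thus $h_z$ has no zeros, and $\nu=\overline{h_{\bar z}}/h_z$ is a holomorphic function with $\abs{\nu}\le1$. By~\eqref{once}, the Jacobian $J_h=\abs{h_z}^2(1-\abs{\nu}^2)$ is not identically zero. The maximum principle then gives $\abs{\nu}<1$, so $J_h>0$ everywhere. Being a proper local diffeomorphism, $h$ is a finite covering of $\Omega^*$. By~\eqref{once} it has one sheet.

\smallskip
In view of~\eqref{height}, the diffeomorphism $h$ takes the end $s=0$ to $K_0$, so it is admissible. Since $\E[h]\le\M_\tau[v]$, Lemma~\ref{lower} now gives~\eqref{duality}.
\end{proof}

\section{Uniqueness: Theorems~\ref{refined} and~\ref{main}}\label{unisec}

\begin{proof}[Proof of Theorem~\ref{refined}: uniqueness]
By~\eqref{height}, the potential $v$ is smooth in $\Omega^*$ and has no critical points there. Let $f\in\F(\tau)$ satisfy $\E[f]=m$. Then all three integrands in~\eqref{deficit} vanish a.e. The first gives $v\circ f=\lambda s$, so that $f(\Cyl)\subset\Omega^*$ and $\nabla v(f)\cdot f_s=\lambda$. The third gives $\abs{\nabla v(f)}\,\abs{f_s}=\lambda$, so $f_s$ is parallel to $\nabla v(f)$. Taking the second into account, we arrive at
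\[
f_s=\frac{\lambda\nabla v(f)}{\abs{\nabla v(f)}^2},\qquad f_t=iL_v(f)\,f_s\qquad\text{a.e.},
\]
where $\nabla v$ is regarded as a complex number.

In other words, $Df=B\circ f$ for a continuous matrix field $B$ on $\Omega^*$ that does not depend on $f$. The same holds for $h$, whence $D(h^{-1})=B^{-1}$. By the chain rule, the differential of $h^{-1}\circ f\colon\Cyl\to\Cyl$ is the identity a.e. This mapping is therefore a translation. It preserves $s$, because $v\circ f=v\circ h=\lambda s$. Hence $f(s,t)=h(s,t+t_0)$ for some $t_0\in\T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $\Mod\Omega<\Mod\Omega^*$, then $\tau=\Mod\Omega$ is finite and we may take $\Omega=\Cyl(\tau)$. Every competitor is admissible up to the automorphism $z\mapsto\tau-z$, and Theorem~\ref{refined} applies.

If the moduli are equal, whether finite or infinite, then there is a conformal mapping of $\Omega$ onto $\Omega^*$. By~\eqref{energy} and~\eqref{degree}, every competitor satisfies $\E[f]=2\abs{\Omega^*}+4\int_\Omega\abs{f_{\bar z}}^2$. By Weyl's lemma, the minimizers are exactly the conformal mappings.
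\end{proof}

\section{Deformations and the least energy}\label{defsec}

We close with two consequences that were also obtained in~\cite{IKKO}. A \emph{deformation}, in the sense of~\cite[Definition~2.2]{IKKO}, is a mapping $f\colon\Omega\to\overline{\Omega^*}$ of class $W^{1,2}$ that is a locally uniform limit of homeomorphisms $f_j\colon\Omega\onto\Omega^*$ with $\dist(f_j,\partial\Omega^*)\to\dist(f,\partial\Omega^*)$ uniformly in $\Omega$. The definition also imposes two conditions on $J_f$, which we do not need.

\begin{corollary}\label{deform}
The mapping $h$ of Theorem~\ref{main} has the least energy among all deformations, and it is the only such deformation up to conformal automorphisms of $\Omega$.
\end{corollary}

\begin{proof}
Let $f$ be a deformation and let $0<\epsilon<\frac12\dist(K_0,K_1)$. By uniform convergence, the two ends of $\Omega$ have connected collars on which $f$, and $f_j$ for all large $j$, stay within distance $\epsilon$ of $\partial\Omega^*$. Each of these mappings sends each collar into the $\epsilon$-neighborhood of just one of $K_0$, $K_1$. The $f_j$ send the two collars to different neighborhoods, and hence so does $f$. At points of $\Omega^*$ farther than $\epsilon$ from the boundary, $f$ has the same degree as $f_j$ for large $j$, namely $1$. Here $\epsilon$ is arbitrarily small. So if $\Mod\Omega<\Mod\Omega^*$, then $f$ is admissible up to an interchange of the ends, and Theorem~\ref{refined} applies.

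If the moduli are equal, then~\eqref{degree} gives
\[
\E[f]=2\abs{\Omega^*}+4\int_{f^{-1}(\Omega^*)}\abs{f_{\bar z}}^2+\int_{\Omega\setminus f^{-1}(\Omega^*)}\abs{Df}^2.
\]
Thus $\E[f]\ge2\abs{\Omega^*}=\E[h]$, and equality forces $f$ to be holomorphic. In that case $f(\Omega)\supset\Omega^*$, because the degree is $1$. Moreover, $f$ has positive local degree at each point $z$, so for large $j$ the homeomorphism $f_j$ takes the value $f(z)$ near $z$. Hence $f$ is injective with values in $\Omega^*$; that is, $f$ is a conformal mapping onto $\Omega^*$.
\end{proof}

Finally, the duality formula shows directly how the least energy depends on the modulus; compare~\cite[Proposition~7.1 and Theorem~10.1]{IKKO}.

\begin{corollary}
The minimum in~\eqref{duality} is a strictly decreasing and strictly convex function of $\tau\in(0,\Mod\Omega^*)$.
\end{corollary}

\begin{proof}
Given $\tau_0$ in this interval, take a maximizing potential $v$ with $a(v)>0$. The function $\tau\mapsto\M_\tau[v]$ is strictly decreasing and strictly convex. It lies below the minimum and agrees with it at $\tau_0$. Since $\tau_0$ is arbitrary, both properties pass to the minimum.
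\end{proof}

\end{document}
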